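\documentclass[reqno,10pt,a4paper]{amsart}

\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\Crm}{\mathrm{C}}
\newcommand{\Lrm}{\mathrm{L}}
\newcommand{\Wrm}{\mathrm{W}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}

\title[Piecewise affine approximation in BV]{A short proof of the piecewise affine approximation theorem in BV}
\author{Claude}
\date{Autonomous unpublished manuscript}

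\begin{document}

\begin{abstract}
Kristensen and Rindler proved that a function of bounded variation can be approximated area-strictly by countably piecewise affine Sobolev functions with the same boundary values and with a small trace error on most of the mesh. We give a short, elementary proof of their theorem. A single estimate on thin rectangles treats the absolutely continuous and the singular part of the derivative together, and repeating the resulting construction on the uncovered set removes all jumps. No blow-up, rank-one theorem, gluing lemma or triangulation is needed, and the mesh consists of disjoint rectangles only.

\medskip
\noindent\textsc{MSC (2020):} 41A10 (primary); 26A45, 26B30.

\noindent\textsc{Keywords:} Bounded variation, piecewise affine approximation, area-strict convergence, trace.

\end{abstract}

\maketitle

\section{Introduction}

Piecewise affine functions are a basic tool in the analysis and the discretization of variational problems. When the energy has linear growth or contains a surface term, the functions to be approximated belong to the space BV, and their derivatives may concentrate on sets of Lebesgue measure zero. Mollification followed by interpolation still recovers the area of the graph in the limit. It does not, however, control the total error on the boundaries of the cells, whose combined surface measure grows as the mesh is refined.

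Kristensen and Rindler \cite[Theorem~1]{KR} showed that this error can also be made small on most of a suitably adapted mesh. In this note we give a simpler proof of their theorem, in the following slightly stronger form. Throughout, $d\ge2$, and a \textbf{rectangle} is a product of $d$ bounded nondegenerate intervals in some orthonormal coordinate system.

\begin{theorem}\label{thm:main}
Suppose that $u\in\BV(\Omega;\R^m)$, where $\Omega\subset\R^d$ is a bounded Lipschitz domain. Given a finite Borel measure $\lambda$ on $\Omega$ and $\eps>0$, one can find $v\in\Wrm^{1,1}(\Omega;\R^m)$ and a countable family $\Rcal$ of closed rectangles in $\Omega$ such that:
\begin{itemize}
\item[(i)] The rectangles are pairwise disjoint, and their interiors cover $(\Lcal^d+|Du|+\lambda)$-almost all of $\Omega$.
\item[(ii)] $v$ is affine on every $R\in\Rcal$.
\item[(iii)] $\|u-v\|_{\Lrm^1(\Omega)}+\bigl|\area{Du}(\Omega)-\area{Dv}(\Omega)\bigr|<\eps$.
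\item[(iv)] $\Rcal$ splits into a finite family $\Rcal_g$ and a family $\Rcal_b$ with
\[
 \sum_{R\in\Rcal_g}\int_{\partial R}|u-v|\dd\Hcal^{d-1}<\eps
 \qquad\text{and}\qquad
 \lambda\Bigl(\bigcup\Rcal_b\Bigr)<\eps .
\]
\item[(v)] $u$ and $v$ have the same trace on $\partial\Omega$.
\end{itemize}
\end{theorem}

Here $\area{Du}:=|(Du,\Lcal^d)|=\sqrt{1+|\nabla u|^2}\,\Lcal^d+|D^su|$ is the \textbf{area measure}, and all norms of vectors and matrices are Euclidean. Traces on the boundary of a rectangle are always taken from the inside. In (iv) the side is immaterial, because (i) implies $|Du|(\partial R)=0$. The statement in \cite{KR} allows simplices as well as rectangles, lets the cells touch, and does not assert that $\Rcal_g$ is finite. That paper also contains a separate error estimate for quasi-interpolants in $\Wrm^{1,1}$, which we neither use nor discuss.

The proof in \cite{KR}, which is the only earlier one we know, blows up $u$ separately at regular and at singular points. It identifies the singular limits by Alberti's rank-one theorem \cite{Alb93}, or alternatively by the rigidity lemma of \cite{Rin}. Each local approximation is then joined to $u$ by a gluing lemma, which rests on smooth area-strict approximation with prescribed trace and on a Whitney-type triangulation. Finally, the pieces are assembled with the Morse covering theorem.

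We replace these steps by two observations. First, take any finite measure $\mu\ge|Du|$, and consider a region where $Du$ is close to $A\mu$ for a fixed matrix $A$. There the symmetry of second derivatives forces a mollification of $u$ to be nearly the sum of a linear map and a function of one variable, whatever the rank of $A$. Such a function is nearly affine on the boundary of a thin rectangle. Hence a periodic grid of thin rectangles, suitably translated, supplies the good cells (Section~\ref{sec:thin}). Second, nothing needs to be glued. We replace $u$ by affine maps on these cells, accept the small jumps this creates, and keep slightly smaller cells for the mesh. The jumps then lie in the uncovered open set, where the same step can be applied again. They disappear in the limit (Section~\ref{sec:proof}).

Several of the ingredients have predecessors. Thin rectangles, with interpolation across the short side, come from \cite{KR}. Lemma~\ref{lem:curl} is a quantitative form of the curl argument behind Rindler's rigidity lemma \cite[Lemma~3.2]{Rin}. Selecting a grid by averaging over translations is a classical device, used for piecewise affine approximation in \cite{VS,CFI}. Constructions oriented along singular vectors appear, for other purposes, in \cite{ABC,BI}. Iteration on the leftover set with summable errors is familiar from Alberti's Lusin-type theorem \cite{Alb91} and from convex integration. We use no result of these papers, only the textbook facts recalled below.

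\section{Approximation on thin rectangles}\label{sec:thin}

The letter $C$ denotes constants depending only on $d$ and $m$, and $(g)_W$ is the mean of $g$ over $W$. We fix a standard mollifier $\varphi$ supported in the unit ball and put $\varphi_t(x):=t^{-d}\varphi(x/t)$. The following facts are standard; see Chapters~2 and~3 of \cite{AFP}.

\begin{itemize}
\item[(F1)] \emph{Traces} \cite[Theorems~3.87 and~3.88, Corollary~3.89]{AFP}. If $W$ is a bounded Lipschitz domain and $h\in\BV(W;\R^m)$, then at $\Hcal^{d-1}$-almost every $x\in\partial W$ the trace $h(x)$ is characterized by $\rho^{-d}\int_{W\cap B(x,\rho)}|h(y)-h(x)|\dd y\to0$ as $\rho\downarrow0$. If $h_j\to h$ in $\Lrm^1(W)$ and $|Dh_j|(W)\to|Dh|(W)$, then the traces converge in $\Lrm^1(\partial W)$. The extension $g$ of $h$ by zero belongs to $\BV(\R^d;\R^m)$, and $|Dg|(\partial W)=\int_{\partial W}|h|\dd\Hcal^{d-1}$.

\item[(F2)] \emph{Mollification.} Let $V\Subset U$ be open and $t<\dist(V,\partial U)$. For $u\in\BV(U;\R^m)$ and a finite vector measure $\sigma$ on $U$,
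\begin{gather*}
 \|u-\varphi_t\star u\|_{\Lrm^1(V)}\le t|Du|(U),\\
 \|\varphi_t\star\sigma\|_{\Lrm^1(V)}\le|\sigma|(U),\qquad
 \|\nabla(\varphi_t\star\sigma)\|_{\Lrm^1(V)}\le Ct^{-1}|\sigma|(U).
\end{gather*}

\item[(F3)] \emph{Poincar\'e inequalities.} For a smooth map $g$ on a closed unit cube $Q$, the $\Lrm^1$-norms of $g-(g)_Q$ on $Q$ and on $\partial Q$ are at most $C\|\nabla g\|_{\Lrm^1(Q)}$. If $g\in\BV(\R^d;\R^m)$ vanishes outside a set of diameter at most $\gamma$, then $\|g\|_{\Lrm^1}\le\gamma|Dg|(\R^d)$.

\item[(F4)] \emph{Semicontinuity.} The functional $u\mapsto\area{Du}(\Omega)$ is lower semicontinuous with respect to convergence in $\Lrm^1(\Omega)$.
\end{itemize}

Write $\nabla':=(\partial_2,\dots,\partial_d)$. Our first estimate involves all second derivatives except $\partial_1\partial_1f$.

\begin{lemma}\label{lem:box}
Let $r>0$, $0<\eta<1$ and $S=(0,\eta r)\times(0,r)^{d-1}$. For every $f\in\Crm^\infty(\overline S;\R^m)$ there is an affine map $a$ with
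\[
 \int_{\partial S}|f-a|\dd\Hcal^{d-1}
 \le C\eta\int_S|\nabla f|\dd x+\frac{Cr}{\eta}\int_S|\nabla'\nabla f|\dd x .
\]
\end{lemma}

\begin{proof}
Every face of $S$ has area at most $r^{d-1}=\Lcal^d(S)/(\eta r)$. Rescaling the axes in (F3) therefore gives, for smooth $g$,
\begin{equation}\label{eq:poincare}
 \int_S|g-(g)_S|\dd x\le Cr\int_S|\nabla g|\dd x,\qquad
 \int_{\partial S}|g-(g)_S|\dd\Hcal^{d-1}\le\frac C\eta\int_S|\nabla g|\dd x .
\end{equation}
Write $x=(s,y)$ with $y\in Q:=(0,r)^{d-1}$, and set
\[
 \psi(s):=\fint_Qf(s,y)\dd y,\qquad B:=(\nabla'f)_S,\qquad
 g(s,y):=f(s,y)-\psi(s)-By .
\]
Then $\partial_1g$ is $\partial_1f$ minus its mean over the slice $\{s\}\times Q$, and $\nabla'g$ is $\nabla'f$ minus its mean over $S$. The Poincar\'e inequalities on the slices and on $S$ yield
\begin{equation}\label{eq:g}
 \int_S|\nabla g|\dd x\le Cr\int_S|\nabla'\nabla f|\dd x .
\end{equation}
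Let $\ell$ be the affine function that agrees with $\psi$ at $0$ and at $\eta r$, and put $a(s,y):=\ell(s)+By+(g)_S$. Then
\[
 f-a=(\psi-\ell)+(g-(g)_S).
\]
The first term vanishes on the two large faces of $S$. The other faces have total area $2(d-1)\eta r^{d-1}$, and on them
\[
 |\psi-\ell|\le\int_0^{\eta r}|\psi'|\dd s\le r^{1-d}\int_S|\nabla f|\dd x .
\]
The second term is estimated by \eqref{eq:poincare} and \eqref{eq:g}.
\end{proof}

The next lemma tells us how to orient the rectangle. Its hypothesis on $A$ can always be met by rotating the coordinates.

\begin{lemma}\label{lem:curl}
Let $A\in\R^{m\times d}$ be such that $n=e_1$ maximizes $|An|$ among unit vectors. If $f$ and $\theta$ are smooth functions on an open set, with values in $\R^m$ and $\R$ respectively, then
\[
 |\nabla'\nabla f|\le C\,|\nabla(\nabla f-\theta A)| .
\]
\end{lemma}

\begin{proof}
By maximality, $|A|\le\sqrt d\,|Ae_1|$ and $e_1$ is an eigenvector of $A^TA$. Hence $Ae_j\perp Ae_1$ for $j\ge2$. Put $E:=\nabla f-\theta A$. For $j\geq 2$, the identity $\partial_1\partial_jf=\partial_j\partial_1f$ reads
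\[
 (\partial_j\theta)Ae_1-(\partial_1\theta)Ae_j=(\partial_1E)e_j-(\partial_jE)e_1 .
\]
The two vectors on the left are orthogonal, so $|\partial_j\theta|\,|Ae_1|\le2|\nabla E|$. It follows that
\[
 |\partial_j\nabla f|\le|\partial_j\theta|\,|A|+|\partial_jE|\le(2\sqrt d+1)|\nabla E| . \qedhere
\]
\end{proof}

We combine the two lemmas by mollifying at a scale much smaller than the short side of the rectangles.

\begin{proposition}\label{prop:cells}
Let $U\subset\R^d$ be bounded and open, let $u\in\BV(U;\R^m)$, and let $\mu\ge|Du|$ be a finite Borel measure on $U$. For every $\gamma>0$ there are a finite family $\Scal$ of disjoint open rectangles $S\Subset U$ of diameter less than $\gamma$, and affine maps $a_S$, such that
\[
 \mu\Bigl(U\setminus\bigcup\Scal\Bigr)<\gamma
 \qquad\text{and}\qquad
 \sum_{S\in\Scal}\int_{\partial S}|u-a_S|\dd\Hcal^{d-1}<\gamma .
\]
\end{proposition}

\begin{proof}
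Let $\eta\in(0,1)$, to be chosen at the end. We take a Borel representative of $u$ that equals its Lebesgue value wherever the latter exists.

\smallskip
\textit{Step 1.}
Write $Du=G\mu$ with a Borel map $G$ satisfying $|G|\le1$. Partition the closed unit ball of $\R^{m\times d}$ into finitely many Borel sets of diameter at most $\eta^4$, and approximate their preimages under $G$ from inside by compact sets. This gives finitely many disjoint compact sets $K_i\subset U$ and matrices $A_i$ with $|A_i|\le1$ such that
\[
 |G-A_i|\le\eta^4\ \text{ on }K_i,\qquad
 \mu\Bigl(U\setminus\bigcup_iK_i\Bigr)\le\eta^4 .
\]
Choose disjoint open sets $U_i$ with $K_i\subset U_i\subset U$, and put $\sigma_i:=Du-A_i\mu$. Since $|G-A_i|\le2$ everywhere,
\begin{equation}\label{eq:sigma}
 \sum_i|\sigma_i|(U_i)\le\eta^4\bigl(\mu(U)+2\bigr).
\end{equation}

\textit{Step 2.}
Fix $i$, and use orthonormal coordinates in which $A_i$ satisfies the hypothesis of Lemma~\ref{lem:curl}. Choose an open set $V$ with $K_i\subset V\Subset U_i$, and then $r>0$ with
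\[
 \sqrt d\,r<\min\bigl\{\gamma,\ \dist(K_i,\partial V),\ \dist(V,\partial U_i)\bigr\}.
\]
Let $t:=\eta^2r$, and define $f:=\varphi_t\star u$ and $\theta:=\varphi_t\star\mu$ on $V$. Then $\nabla f=\varphi_t\star Du$ and $\nabla f-\theta A_i=\varphi_t\star\sigma_i$. Thus (F2) and Lemma~\ref{lem:curl} give
\begin{equation}\label{eq:f}
\begin{gathered}
 \int_V|u-f|\dd x\le\eta^2r\,\mu(U_i),\qquad
 \int_V|\nabla f|\dd x\le\mu(U_i),\\
 \int_V|\nabla'\nabla f|\dd x\le\frac{C}{\eta^2r}\,|\sigma_i|(U_i).
\end{gathered}
\end{equation}

\textit{Step 3.}
Let $S_0:=(0,\eta r)\times(0,r)^{d-1}$. For $z\in S_0$ consider the grid of hyperplanes
\[
 \Sigma_z:=\{x: x_1-z_1\in\eta r\Z\}\cup\bigcup_{j=2}^d\{x: x_j-z_j\in r\Z\}.
\]
By Fubini's theorem, every Borel function $h\ge0$ on $V$ satisfies
\begin{equation}\label{eq:fubini}
 \fint_{S_0}\int_{V\cap\Sigma_z}h\dd\Hcal^{d-1}\dd z
 =\Bigl(\frac1{\eta r}+\frac{d-1}r\Bigr)\int_Vh\dd x
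 \le\frac d{\eta r}\int_Vh\dd x .
\end{equation}
Almost every $z$ has the following two properties. First, $\mu(V\cap\Sigma_z)=0$, because only countably many of a family of parallel hyperplanes can carry mass. Second, $\Hcal^{d-1}$-almost every point of $V\cap\Sigma_z$ is a Lebesgue point of $u$; to see this, apply \eqref{eq:fubini} to the indicator function of the exceptional set. At these points the traces of $u$ from both sides agree with $u$. By \eqref{eq:fubini} with $h=|u-f|$ and by \eqref{eq:f}, we can choose such a $z$ with
\begin{equation}\label{eq:shift}
 \int_{V\cap\Sigma_z}|u-f|\dd\Hcal^{d-1}\le d\eta\,\mu(U_i).
\end{equation}

Let $\Scal_i$ be the family of components of $\R^d\setminus\Sigma_z$ that meet $K_i$. These are finitely many translates of $S_0$. They have diameter less than $\gamma$, are compactly contained in $V$, and cover $\mu$-almost all of $K_i$. For $S\in\Scal_i$, let $a_S$ be the affine map that Lemma~\ref{lem:box} associates with $f$ on $S$. Each face belongs to at most two rectangles, so \eqref{eq:shift} and \eqref{eq:f} imply
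\begin{align*}
 \sum_{S\in\Scal_i}\int_{\partial S}|u-a_S|\dd\Hcal^{d-1}
 &\le2d\eta\,\mu(U_i)+C\eta\int_V|\nabla f|\dd x+\frac{Cr}\eta\int_V|\nabla'\nabla f|\dd x\\
 &\le C\eta\,\mu(U_i)+C\eta^{-3}|\sigma_i|(U_i).
\end{align*}
Now put $\Scal:=\bigcup_i\Scal_i$. The uncovered part of $U$ has $\mu$-measure at most $\eta^4$. By \eqref{eq:sigma}, the total trace error is at most $C\eta(\mu(U)+2)$. Both quantities are less than $\gamma$ if $\eta$ is small enough.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the step that will be iterated. The point of (c) below is that the uncovered set is small for the derivative of the \emph{new} function, its jumps included.

\begin{lemma}\label{lem:step}
Let $U\subset\Omega$ be open, $u\in\BV(\Omega;\R^m)$, $\nu$ a finite Borel measure on $\Omega$, and $\delta>0$. Then there are $w\in\BV(\Omega;\R^m)$ and a finite family $\Fcal$ of disjoint closed rectangles $R\subset U$ with $\nu(\partial R)=0$ such that:
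\begin{itemize}
\item[(a)] $w=u$ outside a compact subset of $U$, and $w$ is affine in a neighbourhood of each $R\in\Fcal$.
\item[(b)] $\|w-u\|_{\Lrm^1(\Omega)}<\delta$ and $\area{Dw}(U)<\area{Du}(U)+\delta$.
\item[(c)] $(\nu+\area{Dw})\bigl(U\setminus\bigcup\Fcal\bigr)<\delta$.
\item[(d)] $\sum_{R\in\Fcal}\int_{\partial R}|u-w|\dd\Hcal^{d-1}<\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:cells} on $U$ with $\mu:=\nu+\area{Du}$ and with $\gamma$ so small that $2\gamma(1+\mu(U)+\gamma)<\delta$. Set
\[
 g_S:=(a_S-u)\mathbf 1_S,\qquad w:=u+\sum_{S\in\Scal}g_S,\qquad Z:=U\setminus\bigcup\Scal .
\]
By (F1), $g_S\in\BV(\R^d;\R^m)$, and the numbers
\[
 \beta_S:=|Dg_S|(\partial S)=\int_{\partial S}|u-a_S|\dd\Hcal^{d-1}
\]
have sum less than $\gamma$. Since $g_S$ has compact support, $Dg_S(\R^d)=0$, and hence $|Da_S(S)-Du(S)|\le\beta_S$. As $w=a_S$ on $S$ and $\nabla a_S$ is constant,
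\begin{equation}\label{eq:inside}
 \area{Dw}(S)=\bigl|\bigl(Da_S(S),\Lcal^d(S)\bigr)\bigr|
 \le\bigl|\bigl(Du(S),\Lcal^d(S)\bigr)\bigr|+\beta_S
 \le\area{Du}(S)+\beta_S .
\end{equation}
On the rest of $U$, the triangle inequality gives
\begin{equation}\label{eq:outside}
 \area{Dw}(Z)\le\area{Du}(Z)+\sum_S\beta_S .
\end{equation}
Adding these bounds, we obtain $\area{Dw}(U)<\area{Du}(U)+2\gamma$. Moreover, \eqref{eq:inside} shows that $|Dg_S|(\R^d)\le2\area{Du}(S)+2\beta_S$, so (F3) yields $\|w-u\|_{\Lrm^1}\le2\gamma(\mu(U)+\gamma)$. This proves (b).

For $0<\kappa<1$, let $S^\kappa\subset S$ be the closed rectangle obtained by shrinking $\overline S$ about its centre by the factor $\kappa$. Then (a) holds for $\Fcal:=\{S^\kappa:S\in\Scal\}$. As $\kappa\uparrow1$, the sets $U\setminus\bigcup\Fcal$ decrease to $Z$, and by \eqref{eq:outside},
\[
 (\nu+\area{Dw})(Z)\le\mu(Z)+\sum_S\beta_S<2\gamma<\delta .
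\]
Thus (c) holds for $\kappa$ close to $1$. For (d), place the origin at the centre of $S$, and let $h:=u-a_S$ and $h_\kappa(x):=h(\kappa x)$ on $S$. Then $h_\kappa\to h$ in $\Lrm^1(S)$, and $|Dh_\kappa|(S)=\kappa^{1-d}|Dh|(\kappa S)\to|Dh|(S)$. By (F1),
\[
 \int_{\partial S^\kappa}|u-w|\dd\Hcal^{d-1}
 =\kappa^{d-1}\int_{\partial S}|h_\kappa|\dd\Hcal^{d-1}\to\beta_S
 \qquad\text{as }\kappa\uparrow1 .
\]
So (d) also holds for $\kappa$ close to $1$. Finally, the boundaries $\partial S^\kappa$ are pairwise disjoint, and so they are $\nu$-null for all but countably many $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\nu:=\Lcal^d+|Du|+\lambda$ on $\Omega$. By (F4), there is $\delta\in(0,\eps/2)$ such that, for $h\in\BV(\Omega;\R^m)$,
\begin{equation}\label{eq:lsc}
 \|h-u\|_{\Lrm^1(\Omega)}\le\delta
 \quad\Longrightarrow\quad
 \area{Dh}(\Omega)>\area{Du}(\Omega)-\eps/2 .
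\end{equation}

\textit{Step 1.}
Start from $u_0:=u$ and $U_0:=\Omega$. For $k\ge1$, apply Lemma~\ref{lem:step} to $U_{k-1}$, $u_{k-1}$, $\nu$ and $\delta_k:=2^{-k}\delta$. Call the resulting function $u_k$ and the resulting family $\Fcal_k$, and define the open set $U_k:=U_{k-1}\setminus\bigcup\Fcal_k$. By (c),
\begin{equation}\label{eq:small}
 (\nu+\area{Du_k})(U_k)<\delta_k\qquad\text{for }k\ge1 .
\end{equation}
The difference $u_{k+1}-u_k$ has compact support in $U_k$. Hence (b) and \eqref{eq:small} give, for $k\geq 1$,
\[
 |D(u_{k+1}-u_k)|(\Omega)\le\area{Du_{k+1}}(U_k)+\area{Du_k}(U_k)<2\delta_k+\delta_{k+1}.
\]
Also $\|u_{k+1}-u_k\|_{\Lrm^1}<\delta_{k+1}$. Therefore $u_k$ converges in the \emph{norm} of $\BV(\Omega;\R^m)$ to some $v$.

By (a) and induction, $u_k$ is affine near every rectangle of $\Fcal_1\cup\dots\cup\Fcal_k$. So $D^su_k$ is concentrated on $U_k$, and
\[
 |D^sv|(\Omega)\le|Du_k|(U_k)+|D(v-u_k)|(\Omega)\to0 .
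\]
Thus $v\in\Wrm^{1,1}(\Omega;\R^m)$.

\smallskip
\textit{Step 2.}
Put $\Rcal_g:=\Fcal_1$, $\Rcal_b:=\bigcup_{k\ge2}\Fcal_k$ and $\Rcal:=\Rcal_g\cup\Rcal_b$. These rectangles are pairwise disjoint and have $\nu$-null boundaries. The uncovered set $\bigcap_kU_k$ is $\nu$-null by \eqref{eq:small}. This is (i).

A rectangle of $\Fcal_k$ is not affected by the later steps, so $v=u_k$ on it, which gives (ii). In particular $v=u_1$ on the rectangles of $\Rcal_g$. Then (iv) follows from (d) for $k=1$ and from $\lambda(\bigcup\Rcal_b)\le\nu(U_1)<\delta_1$.

By (a), $Du_k=Du_{k-1}$ on $\Omega\setminus U_{k-1}$, so the area bound in (b) also holds on $\Omega$. Summing over $k$ yields
\[
 \|v-u\|_{\Lrm^1(\Omega)}\le\delta,\qquad
 \area{Dv}(\Omega)\le\area{Du}(\Omega)+\delta .
\]
Together with \eqref{eq:lsc}, this proves (iii). Finally, every $u_k$ agrees with $u$ near $\partial\Omega$, and $u_k\to v$ in norm, so (v) follows from (F1).
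\end{proof}

\end{document}
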